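# Regular foliations with nef anticanonical class on the leaf closures

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Touzet conjectured that every regular holomorphic foliation on a rationally connected projective manifold is given by a smooth morphism with rationally connected fibers (see [8]). This note proves a structure theorem for regular foliations whose anticanonical class is nef on the closures of the leaves. It yields the conjecture for a class of foliations of arbitrary rank and codimension. It does not prove the conjecture in full; see Remark 4.

For a regular foliation $\mathcal F\subset T_X$ we write $K_{\mathcal F}=-c_1(\mathcal F)$ and $N_{\mathcal F}=T_X/\mathcal F$. The leaf through $x$ is $L_x$, and its Zariski closure is $Z_x$.

**Main Theorem.** *Let $\mathcal F$ be a regular foliation on a projective manifold $X$. Assume that*

*(a) $-K_{\mathcal F}|_{Z_x}$ is nef for every $x\in X$;*

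*(b) for very general $x$, every rational curve in $Z_x$ through $x$ lies in $L_x$.*

*Then $\mathcal F=\rho^{-1}\mathcal G$, where $\rho:X\to Y$ is a smooth morphism with rationally connected fibers and $\mathcal G$ is a regular foliation with $K_{\mathcal G}\equiv0$ on the Zariski closure of each leaf. Moreover, either*

1. *all Chern numbers of $Y$ vanish, and hence $\chi(\mathcal O_X)=0$; or*
2. *every leaf of $\mathcal G$ is compact with finite fundamental group.*

*Remark 1.* No sign is imposed on $K_{\mathcal F}$ or $K_X$ on $X$ itself. Case (1) occurs even on simply connected manifolds. Let $X=S_1\times_{\mathbb P^1}S_2$ be the fiber product of two general rational elliptic surfaces, with fiber class $\Phi$. Each $S_i$ has a vertical vector field $v_i$, twisted by the fiber class, that vanishes only at the nodes of the fibers. Then $v_1+v_2$ defines a regular foliation with $K_{\mathcal F}=\Phi$, and (a) and (b) hold.

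Combining the Main Theorem with the rigidity of variations of Hodge structure, we get:

**Corollary 1.** *Touzet's conjecture holds for all foliations satisfying (a) and (b).*

*Remark 2.* The conjecture was proved for surfaces by Brunella [5], for weak Fano manifolds by Druel [8], and in codimension one on threefolds with nef anticanonical divisor by Figueredo [12]. See [11] for codimension one foliations with small singular set on weak Fano manifolds. Ou [21] reduced the study of regular foliations with $-K_{\mathcal F}$ nef on all of $X$ to the case $K_{\mathcal F}\equiv0$, which is studied in [18], [9] and [10].

When $-K_X$ is nef, both hypotheses follow from one condition on the normal bundle.

**Corollary 2.** *Let $X$ be a projective manifold with $-K_X$ nef. Let $\mathcal F$ be a regular foliation with $\det N_{\mathcal F}\equiv0$ on every $Z_x$. Then the conclusion of the Main Theorem holds. If $X$ is rationally connected, then $\mathcal F$ is given by a smooth morphism with rationally connected fibers.*

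In the absence of rational curves, only the very general leaf matters.

**Corollary 3.** *Let $\mathcal F\ne0$ be a regular foliation on a projective manifold $X$. Suppose that for very general $x$, the variety $Z_x$ is not uniruled and $K_{\mathcal F}|_{Z_x}\equiv0$. Then either all Chern numbers of $X$ vanish, or every leaf is compact with finite fundamental group. In neither case is $X$ rationally connected.*

*Remark 3.* In rank one, the vanishing of the Chern numbers comes from Bott's theorem [4] and a connection on $K_{\mathcal F}$ along the leaves; see Deroin–Guillot [7]. In higher rank a connection on $K_{\mathcal F}$ does not control the other Chern classes of $\mathcal F$. We instead construct a regular foliation by curves on an alteration of $X$.

*Remark 4.* The conjecture remains open when (a) or (b) fails. In particular, Corollary 2 does not cover every regular foliation on a manifold with nef anticanonical divisor.

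The main tools are Ou's theorem, deformations of rational curves, Demailly's integrability theorem [6], the reduced fiber theorem [1] and Bott's vanishing theorem. At one point, in Step 3, we use the existence of good minimal models from the recent preprints [19], [20].

## §2. Proofs

All varieties are complex. We begin with some terminology.

**Definition 1.** Let $\mathcal F$ be a regular foliation on $X$. A closed subvariety is *invariant* if it is a union of leaves. A *lift* of $\mathcal F$ along $\mu:W\to X$ is a linear map $\mu^*\mathcal F\to\mathcal Der(\mathcal O_W)$ with involutive image, whose composite with $d\mu$ is the inclusion into $\mu^*T_X$.

If $W$ is smooth, a lift is a regular foliation with tangent bundle $\mu^*\mathcal F$. We use the following standard facts.

**(F1)** Lifts pass to irreducible components, to normalizations and to functorial resolutions [15]. They pass to a finite cover of normal varieties if all its branch divisors are invariant. The last assertion is checked in codimension one, where it follows from $z\partial_z=\frac1k w\partial_w$ for $z=w^k$.

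**(F2)** The bundle $N_{\mathcal F}$ is flat along the leaves, so it is trivial on any rational curve $C$ tangent to $\mathcal F$. Such a curve is therefore free if and only if $\mathcal F|_C$ is nef. In that case $-K_{\mathcal F}\cdot C=-K_X\cdot C\ge2$. Here bundles are pulled back to the normalization of $C$.

**(F3)** A rational curve on which $N_{\mathcal F}$ is trivial is tangent to $\mathcal F$, since $\operatorname{Hom}(T_{\mathbb P^1},\mathcal O)=0$. In particular, small deformations of a tangent rational curve are tangent.

Recall also that on a projective manifold every rational curve through a very general point is free [17, II.3].

**Proof of the Main Theorem.** We use the following result.

**Theorem A** (Ou [21]). *Let $\mathcal H$ be a regular foliation on a projective manifold $Z$ with $-K_{\mathcal H}$ nef. Then $\mathcal H=r^{-1}\mathcal H'$, where $r:Z\to Z'$ is a locally trivial fibration with rationally connected fibers and $K_{\mathcal H'}\equiv0$.*

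Since $r$ is smooth, $\mathcal H'$ is again regular.

*Step 1: construction of $\rho$.* The singular locus of $Z_x$ is invariant, so it does not meet $L_x$. Apply Theorem A to the lift of $\mathcal F$ to the functorial resolution $\widehat Z_x$. We obtain $r:\widehat Z_x\to Z'$ and $\mathcal H'$. Let $R_x\subset L_x$ be the fiber of $r$ through $x$, and put $d(x)=\dim R_x$. The manifolds $R_x$ partition $X$.

Call a submanifold of $X$ *good* if it is rationally connected, lies in a leaf and has trivial normal bundle in $X$. A rationally connected manifold is simply connected and has $H^1(\mathcal O)=0$. The normal bundle of $R_x$ is an extension of the flat bundle $N_{\mathcal F}|_{R_x}$ by a trivial bundle. Hence $R_x$ is good.

Every good submanifold $R$ through $x$ is contained in $R_x$. Otherwise some very free curve $C\subset R$ is not contracted by $r$. It is free in $X$, so $\mathcal F|_C$ is nef by (F2). Its quotient $r^*\mathcal H'|_C$ is nef of degree zero, hence trivial. But this quotient receives a nonzero map from $T_{\mathbb P^1}$, a contradiction.

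The deformations of $R_x$ are unobstructed and fiber an analytic neighborhood of $R_x$. They are rationally connected, and $N_{\mathcal F}$ stays trivial on them. By (F3) they are good. Thus $d(y)\ge d(x)$ for $y$ near $x$.

Let $d(y)$ be maximal, and suppose that $d(x)<d(y)$ for some $x$. The deformations of $R_y$ and their limits cover $X$. Each limit has pure dimension $d(y)$. Any two of its points are joined by a chain of rational curves which is a limit of curves tangent to $\mathcal F$. Such a chain lies in a leaf: for a local first integral $z$, the equation $dz\wedge d\bar z\wedge[C]=0$ passes to limits of currents.

Hence every $x'\in L_x$ is joined by such a chain to a point outside $R_{x'}$. The first link not contracted by $r$ gives a rational curve through $r(x')$ tangent to $\mathcal H'$. Since $L_x$ is Zariski dense in $\widehat Z_x$, Baire's theorem lets us choose $x'$ with $r(x')$ very general. This curve is then free, contradicting (F2) and $K_{\mathcal H'}\equiv0$.

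So $d$ is constant, and the small deformations of $R_x$ are precisely the nearby $R_y$. The $R_x$ therefore form a smooth, open and compact subset $Y$ of the Hilbert scheme. The universal family over $Y$ maps isomorphically to $X$. This gives $\rho:X\to Y$.

Since $T_{X/Y}\subset\mathcal F$, we have $\mathcal F=\rho^{-1}\mathcal G$ with $\mathcal G$ regular. On $\widehat Z_x$, the quotients $\rho^*\mathcal G$ and $r^*\mathcal H'$ of $\mathcal F$ agree along $L_x$, hence everywhere. Thus $K_{\mathcal G}\equiv0$ on every leaf closure $\rho(Z_x)$.

*Step 2: the very general leaf closure of $\mathcal G$ is not uniruled.* Suppose otherwise, and let $x$ be very general. Then $\rho(Z_x)$ contains a rational curve $C$ through $\rho(x)$, and $C$ is free in $Y$. By [13] and [17, IV.6], it lifts to a rational curve through $x$ in $Z_x=\rho^{-1}\rho(Z_x)$. By (b), the curve $C$ is tangent to $\mathcal G$. Now (F2) contradicts $K_{\mathcal G}\cdot C=0$.

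If $\mathcal G=0$, then (2) holds. From now on we use only the following assumption.

$(*)$ *The foliation $\mathcal G$ is regular of rank $m>0$. Its very general leaf closure $Z$ is not uniruled, and $K_{\mathcal G}|_Z\equiv0$.*

By (F3), this implies:

$(**)$ *No free rational curve of $Y$ is tangent to $\mathcal G$.*

*Step 3: a vector field on a cover of $Z$.* We show that either (2) holds, or the following does.

$(\dagger)$ *There is a finite surjective morphism $Z^\sharp\to Z$ from a normal variety to which $\mathcal G$ lifts, and the pull-back of $\mathcal G$ to $Z^\sharp$ has a nonzero section.*

Let $F$ be the functorial resolution of $Z$, with lifted foliation $\mathcal G_F$ of codimension $q$.

Suppose first that $q=0$. Then $Z=F$ is a compact leaf with $K_F\equiv0$. By [2], either $\pi_1(F)$ is finite or a finite étale cover of $F$ has a nonzero vector field. The second case gives $(\dagger)$. In the first case, Pereira's global stability theorem [22] says that all leaves are compact with finite holonomy. By Reeb stability, each leaf is finitely covered by a manifold diffeomorphic to the general leaf. This gives (2).

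Now let $q>0$, and let $\nu\in H^0(F,\Omega_F^q\otimes\det N_{\mathcal G_F})$ be the form defining $\mathcal G_F$. We claim that every effective $\mathbb Q$-divisor $E\equiv K_F$ is invariant.

Indeed, $E\equiv-\det N_{\mathcal G_F}$. So $\det N_{\mathcal G_F}^*$ has a singular metric with curvature $[E]$ and local weights
$$\varphi=\sum a_i\log|f_i|^2+(\text{smooth}),\qquad a_i>0.$$
For a metric with semipositive curvature, Demailly's theorem [6] gives $d\nu+\partial\varphi\wedge\nu=0$. Hence $df_i\wedge\nu$ vanishes along $f_i=0$, which proves the claim.

A pluricanonical pencil would now give a nonconstant rational first integral. Since there is a Zariski dense leaf, $\kappa(F)\le0$. A non-uniruled projective manifold has a good minimal model [19], [20]. So there is a birational contraction $F\dashrightarrow F_0$ to a terminal variety with $K_{F_0}\sim_{\mathbb Q}0$. The contracted divisors appear in an effective pluricanonical divisor, so they are invariant.

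By the singular decomposition theorem [14], [16], there is a finite cover, étale in codimension one,
$$A\times V_1\times\dots\times V_s\longrightarrow F_0 .$$
Here $A$ is an abelian variety, and each $V_i$ has canonical singularities and a nowhere vanishing volume form $\Omega_i$. The summands $T_{V_i}$ of the tangent sheaf are stable of slope zero, nontrivial and pairwise non-isomorphic.

The induced foliation on the product is a saturated subsheaf of slope zero. It is therefore of the form
$$\mathcal O^{\oplus e}\oplus\bigoplus_{i\in I}T_{V_i},\qquad \mathcal O^{\oplus e}\subset T_A.$$
If $e=0$, its leaves are algebraic, contradicting $q>0$. So $e>0$. Choose constant forms $\theta_1,\dots,\theta_e$ on $A$ that restrict to a dual basis of $\mathcal O^{\oplus e}$, and put
$$\beta=\theta_2\wedge\dots\wedge\theta_e\wedge\bigwedge_{i\in I}\Omega_i,\qquad \alpha=\theta_1\wedge\beta .$$

Normalize $F$ in the function field of the product. This cover branches only along contracted divisors. By (F1), the foliation lifts to a regular foliation $\widetilde{\mathcal G}$ on its functorial resolution $\widetilde F$, and $K_{\widetilde{\mathcal G}}\equiv0$.

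The forms $\alpha$ and $\beta$ are holomorphic on $\widetilde F$, because the $V_i$ have canonical singularities. The restriction of $\alpha$ to $\widetilde{\mathcal G}$ is a nonzero section of a numerically trivial line bundle. It therefore trivializes $K_{\widetilde{\mathcal G}}$. Then $\beta$ restricts to a nonzero section of
$$\textstyle\bigwedge^{m-1}\widetilde{\mathcal G}^*\cong\widetilde{\mathcal G}.$$
Both the lift and the section descend to the Stein factorization $Z^\sharp$ of $\widetilde F\to Z$. This proves $(\dagger)$.

*Step 4: $(\dagger)$ implies (1).* We extend the vector field over the special leaf closures. The next lemma will show that it acquires no zeros there.

**Lemma 1.** *Let $\mathcal H$ be a regular foliation on a connected projective manifold $S$. If a nonzero section $v\in H^0(S,\mathcal H)$ has a zero, then some free rational curve of $S$ is tangent to $\mathcal H$.*

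*Proof.* Let $v(x)=0$, and let $G\subset\operatorname{Aut}^0(S)$ be the Zariski closure of the flow of $v$. It fixes $x$ and acts faithfully on $\mathcal O_x/\mathfrak m_x^k$ for large $k$. So $G$ is a nontrivial connected linear algebraic group.

Let $z_1,\dots,z_c$ be local first integrals defining $\mathcal H$ near $x$. The flow fixes their classes modulo $\mathfrak m_x^k$ for every $k$. These are closed conditions, so $G$ fixes the Taylor series of each $z_j$. Every element of $\operatorname{Lie}G$ is therefore tangent to $\mathcal H$ near $x$, and hence on all of $S$. Finally, $G$ contains $\mathbb G_a$ or $\mathbb G_m$. The closure of a very general orbit of this subgroup is the required curve. q.e.d.

By Bonnet's theorem [3], there is a dominant rational map $Y\dashrightarrow B$ whose very general fibers have the leaf closures $Z$ as their closures. Fix a countable field of definition for all the data. Over this field, a very general fiber and the geometric generic fiber differ only by an isomorphism of ground fields. So $(\dagger)$ holds for the geometric generic fiber.

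We use the reduced fiber theorem in the form of Alexeev–Knutson [1]: the stack of finite morphisms from geometrically reduced schemes to a fixed projective space, with fixed numerical invariants, is proper. Apply this to $Z^\sharp$, and use Chow's lemma. After replacing $B$ by a smooth projective alteration, we obtain a finite morphism
$$(\mu,g):W\longrightarrow Y\times B$$
such that $g$ is flat with reduced fibers and has geometric generic fiber $Z^\sharp$. By Serre's criterion $W$ is normal. The fibers of $g$ are connected, and $\mu$ is surjective and generically finite.

The foliation $\mathcal G$ lifts to $W$, tangent to the fibers of $g$. To see this, let it act on the first factor of $Y\times B$. It preserves the image of $W$, and so lifts to the normalization of that image. Along divisors of $W$ dominating $B$, the lift is regular by $(\dagger)$. Any other branch divisor is locally a component of the zero set of a function from $B$, so it is invariant and (F1) applies.

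Since $g$ is flat and projective, there is a coherent sheaf $\mathcal Q$ on $B$ with
$$\operatorname{Hom}(\mathcal Q,\mathcal M)=H^0(W,\mu^*\mathcal G\otimes g^*\mathcal M)$$
for all quasi-coherent $\mathcal M$, compatibly with base change (EGA III, 7.7.6). By $(\dagger)$, the scheme $\mathbb P(\mathcal Q)$ dominates $B$. Replace $B$ by a resolution of a multisection of $\mathbb P(\mathcal Q)$, and $W$ by its base change. All the properties above are preserved. We get a line bundle $M$ on $B$ and a section
$$v\in H^0(W,\mu^*\mathcal G\otimes g^*M)$$
whose restriction to every fiber of $g$ is nonzero.

We claim that $v$ has no zeros. Let $S$ be the functorial resolution of a component of a fiber. The foliation lifts to $S$ by (F1). Suppose that $v|_S$ is nonzero and has a zero. By Lemma 1 and (F2), there is a rational curve in $S$, tangent to the foliation, on which $\mu^*\mathcal G$ is nef of positive degree. Its image in $Y$ is then a free rational curve tangent to $\mathcal G$, contradicting $(**)$.

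So on each component of a fiber, $v$ is either identically zero or nowhere zero. The second alternative occurs on some component, because the fiber is reduced. It then occurs on all of them, because the fiber is connected. This proves the claim.

Replace $W$ by its functorial resolution. Then $v$ defines a line subbundle
$$\mathcal L=g^*M^{-1}\subset\mu^*\mathcal G\subset T_W .$$
The bundle $\mu^*N_{\mathcal G}$ has a holomorphic connection along $\mathcal L$, since its transition matrices can be taken constant on the leaves. So does $\mu^*\mathcal G$. Indeed, trivializing $M$ on open subsets of $B$ gives generators $v_i$ of $\mathcal L$, and we put
$$\nabla_{v_i}\xi=[v_i,\xi],\qquad \xi\in\mu^*\mathcal G .$$
On overlaps $v_i=uv_j$ with $u$ pulled back from $B$. Hence $\xi(u)=0$ and $[v_i,\xi]=u[v_j,\xi]$, so $\nabla$ is well defined.

We conclude by Bott's argument [4]. Let $n=\dim Y=\dim W$ and $\mathcal E=\mu^*\mathcal G\oplus\mu^*N_{\mathcal G}$. The Atiyah class of $\mathcal E$ comes from $H^1(W,\mathcal L^\perp\otimes\mathcal End\,\mathcal E)$, where $\mathcal L^\perp\subset\Omega_W^1$ has rank $n-1$. Every polynomial of degree $n$ in the Chern classes of $\mathcal E$ therefore comes from $H^n(W,\bigwedge^n\mathcal L^\perp)=0$.

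Since $c(\mathcal E)=\mu^*c(T_Y)$ and $\mu$ is generically finite, all Chern numbers of $Y$ vanish. The fibers of $\rho$ are rationally connected, so $\chi(\mathcal O_X)=\chi(\mathcal O_Y)$, which is zero by Riemann–Roch. q.e.d.

**Proof of Corollary 1.** Let $X$ be rationally connected. Then so is $Y$, and $\chi(\mathcal O_Y)=1$. Thus (2) holds. We must show that the rank $m$ of $\mathcal G$ is zero.

By Reeb stability, a neighborhood of each leaf is the quotient of a smooth proper family of simply connected manifolds by a free action of a finite group. Hence the set $P$ of homotopy classes of paths in the leaves is a compact complex manifold. It is finite over $Y\times Y$, and so projective.

The map $s:P\to Y$ taking a path to its initial point is smooth. Its fibers are the universal covers of the leaves, and they have trivial canonical bundle. The constant paths give a section $\epsilon$ with $\epsilon^*T_{P/Y}=\mathcal G$.

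A polarized variation of Hodge structure on a simply connected projective manifold is constant [23]. So the line bundle $s_*\omega_{P/Y}$ is trivial, and
$$\det\mathcal G^*=\epsilon^*\omega_{P/Y}=\epsilon^*s^*s_*\omega_{P/Y}\cong\mathcal O_Y .$$
Let $h$ be an ample class. The image of $h^m$ under
$$H^m(Y,\Omega_Y^m)\longrightarrow H^m(Y,\det\mathcal G^*)=H^m(Y,\mathcal O_Y)$$
is nonzero, as one sees by restricting it to a compact leaf. Since $Y$ is rationally connected, $m=0$. Thus $\mathcal F=T_{X/Y}$. q.e.d.

**Proof of Corollary 2.** We have $-K_{\mathcal F}=-K_X-\det N_{\mathcal F}$, which gives (a). Let $C\subset Z_x$ be a rational curve through a very general point $x$. It is free in $X$, so $N_{\mathcal F}|_C$ is nef. This bundle has degree zero and is therefore trivial. By (F3), the curve $C$ lies in $L_x$, which gives (b). Now apply the Main Theorem and Corollary 1. q.e.d.

**Proof of Corollary 3.** The hypothesis is $(*)$ for $(Y,\mathcal G)=(X,\mathcal F)$, so Steps 3 and 4 give the dichotomy. If all Chern numbers vanish, then $\chi(\mathcal O_X)=0$ and $X$ is not rationally connected. In the other case, the universal covers of the leaves form a smooth projective family, as above. Its general member has $c_1=0$, so every member does. If $X$ were rationally connected, the proof of Corollary 1 would give $\mathcal F=0$. q.e.d.
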